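\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\dif}{\mathrm d}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\CP}{C_{\mathrm P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
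\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\KL}{KL}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A dynamical Gross--Witten transition]
{Log-Sobolev inequality for 2D $\mathrm{SU}(N)$ lattice gauge theory at large $N$:
a dynamical Gross--Witten transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the log-Sobolev constant of two-dimensional $\SU(N)$ Wilson lattice gauge
theory depends on $N$, at every inverse 't~Hooft coupling $\beta>0$ and uniformly in the volume.
For $\beta<1$ it has the optimal order $1/N$. For $\beta\ge1$ it equals
$\exp(NI(\beta)+O(N^{2/3}))$, as does the Poincar\'e constant, where $I(\beta)$ is the action of
the Gross--Witten instanton. The Langevin dynamics therefore changes from fast to exponentially
slow exactly at the Gross--Witten point. The main step is a comparison, with constants
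independent of $N$, between the whole lattice and a single plaquette.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, $G=\SU(N)$ and $\beta>0$. Let $\Lambda$ be either a rectangle
$\{0,\dots,n\}\times\{0,\dots,n'\}$ with $n,n'\ge1$ and free boundary, or a torus $(\Z/L\Z)^2$.
The Wilson measure on $\Lambda$ is
\begin{equation}\label{eq:YM}
 \mu(\dif U)=\frac1Z\prod_{p}w(U_p)\prod_e\dif U_e,\qquad
 w(g)=\frac{e^{N\beta\Re\Tr g}}{\int_Ge^{N\beta\Re\Tr h}\,\dif h},
\end{equation}
where $p$ and $e$ run over the positively oriented plaquettes and edges, and $\dif U_e$ is the
Haar probability measure. For $\beta\ge1$ put
\[
 I(\beta)=2\sqrt{\beta(\beta-1)}-2\log\big(\sqrt\beta+\sqrt{\beta-1}\big),
\]
so that $I(1)=0$ and $I(\beta)>0$ for $\beta>1$. Our result concerns the Poincar\'e and
log-Sobolev constants of $\mu$.

\begin{theorem}\label{thm:main}
For every $\beta>0$ there is $C_\beta<\infty$ such that the following holds for all $N\ge2$,
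on every rectangle, and on every torus with $L\ge L_0(N,\beta)$.
\begin{enumerate}
\item[(i)] If $\beta<1$, then
\[
 \frac1N\le\CP(\mu)\le\CLS(\mu)\le\frac{C_\beta}N .
\]
\item[(ii)] If $\beta\ge1$, then
\[
 N^{-C_\beta}e^{NI(\beta)}\le\CP(\mu)\le\CLS(\mu)\le e^{NI(\beta)+C_\beta N^{2/3}} .
\]
\end{enumerate}
\end{theorem}

Here $\CP(\nu)$ and $\CLS(\nu)$ are the smallest constants for which
\[
 \Var_\nu(F)\le\CP(\nu)\,\nu(|\nabla F|^2),\qquad
 \Ent_\nu(F^2)\le2\CLS(\nu)\,\nu(|\nabla F|^2)
\]
hold for all smooth $F$, where $\Ent_\nu(F^2)=\nu(F^2\log F^2)-\nu(F^2)\log\nu(F^2)$. Gradients
are taken in the Hilbert--Schmidt metric on each edge. One always has $\CP\le\CLS$. The constant
$\CP(\mu)$ is the relaxation time of the Langevin dynamics, and $\CLS(\mu)$ controls its
hypercontractivity and its decay of entropy. The measures on rectangles are consistent under
restriction, so the theorem also holds for their projective limit on $\Z^2$.

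Two results of this kind were known. Shen, Zhu and Zhu \cite{SZZ} proved the bound $C_\beta/N$
in every dimension $d$ for $\beta<1/(16(d-1))$, using the Bakry--\'Emery criterion \cite{BE}.
Uniformity in $N$ is the point of their estimate, since it gives large $N$ factorization; see
\cite{CNS,Nissim} for later work at small 't~Hooft coupling $\beta$. Piazza and Shen \cite{PS}
showed that in two dimensions $\CLS(\mu)$ is bounded uniformly over tori for every $\beta$ and
$N$. The constant produced by their argument is doubly exponential in $N^2\beta$. A related
recent result for anisotropic models in higher dimensions \cite{Shen} also has an $N$-dependent
hypothesis. Theorem~\ref{thm:main} extends the range $\beta<1/16$ of \cite{SZZ} to $\beta<1$ in
two dimensions, shows that the threshold $1$ is sharp, and gives the exact exponential growth
rate beyond it.

The value $\beta=1$ is the third-order transition of Gross, Witten and Wadia \cite{GW,Wadia},
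at which the spectrum of a plaquette opens a gap around $-1$. The number $I(\beta)$ is known as
the cost of moving one eigenvalue to the middle of this gap \cite{Marino}. It is also classical
that center vortices are local minima of the Wilson action for $N\ge5$, an observation of Bachas
and Dashen reviewed in \cite[Section~5.1]{Greensite}. Theorem~\ref{thm:main} shows that at large
$N$ the dynamics is metastable for every $\beta>1$ and for no $\beta<1$.

The first step of the proof reduces the lattice to one plaquette. We also write $w$ for the
measure $w(g)\dif g$, and we set $K=\max\{\CLS(w),2/N\}$.

\begin{theorem}\label{thm:reduction}
There is an absolute constant $C$ such that for all $N\ge2$ and $\beta>0$, on every rectangle and
on every torus with $L\ge L_0(N,\beta)$,
\[
 \CP(\mu)\ge\tfrac1{36}\CP(w),\qquad \CLS(\mu)\le C(1+\beta)^4K .
\]
\end{theorem}

The plaquette variables on a rectangle are independent in an axial gauge, but this does not give
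Theorem~\ref{thm:reduction}, because moving one of them moves a long string of edges. Conditioning
on block boundaries as in \cite{PS} leads to bounded-perturbation estimates that cost $e^{cN^2}$.
We instead reveal the lattice column by column, as in the martingale method of Lu and Yau
\cite{LY}. The error terms form a $\mathfrak{su}(N)$-valued field. The loop equations make this
field almost covariantly constant, so it almost commutes with the plaquette variables. An
uncertainty principle then shows that it is small. This last step uses that $G$ is non-abelian.

It remains to study the one-matrix model $w$, whose potential is not convex. For $\beta<1$ we show
that its eigenvalue Hamiltonian is convex near equilibrium and has no other macroscopic critical
point. For $\beta>1$ the lower bound comes from the winding number of the determinant. For the
matching upper bound we write $w$ as a one-dimensional chain of planar spins, in which the winding
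number changes through a phase slip of energy $NI(\beta)$.

\begin{remark}
On rectangles and on $\Z^2$ there is no relation between $N$ and the volume. On the torus we need
$L$ to be large in terms of $N$, and we do not treat smaller tori.
\end{remark}

\section{Two elementary estimates}

We equip $\mfg=\mathfrak{su}(N)$ with $\langle X,Y\rangle=\Re\Tr(X^\dagger Y)$. We write $|X|$ for
the associated norm and $\|X\|$ for the operator norm. Then $|[X,Y]|\le2\|X\||Y|$, and
$\sum_a[T_a,[T_a,X]]=-2NX$ for any orthonormal basis $(T_a)$. The gradient $\nabla_eF\in\mfg$ is
defined by differentiating along $U_e\mapsto e^{tX}U_e$. Let $S(g)=\nabla\log w(g)$. This is
$N\beta$ times the orthogonal projection of $g^\dagger$ onto $\mfg$, so
\begin{equation}\label{eq:S}
 \|S(g)\|\le2N\beta,\qquad |S(g)|^2\le N^3\beta^2,\qquad \Ad_gS(g)=S(g).
\end{equation}

We use the following standard facts; see \cite{BGL}. Haar measure on $G$ has $\CLS\le2/N$. For a
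product measure, $\CP$ and $\CLS$ are the maxima over the factors. Taking the image under a
$\kappa$-Lipschitz map multiplies them by at most $\kappa^2$. Multiplying the density by a
function with values in $[a,b]$ multiplies them by at most $b/a$ (Holley--Stroock \cite{HS}).
Finally, $\CLS(\mu)\le A$ holds if and only if
\[
 \KL(\rho\mu\,|\,\mu)\le\frac A2\int|\nabla\log\rho|^2\rho\,\dif\mu
\]
for all smooth positive probability densities $\rho$, where $\KL$ denotes relative entropy.

\begin{lemma}\label{lem:tight}
Suppose that $\Ent_\nu(f^2)\le2A\,\nu(|\nabla f|^2)+B\,\nu(f^2)$ for all Lipschitz $f$. Then
$\CLS(\nu)\le A+(1+B/2)\CP(\nu)$. If $B<\log2$, then also $\CP(\nu)\le2A/(\log2-B)$.
\end{lemma}

\begin{proof}
The first claim follows from Rothaus' inequality
$\Ent_\nu(f^2)\le\Ent_\nu((f-\nu(f))^2)+2\Var_\nu(f)$; see \cite[Section~5.1]{BGL}. For the
second, let $g$ be the positive or the negative part of $f$ minus a median of $f$. Since
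$\nu(g\ne0)\le1/2$, Jensen's inequality gives $\Ent_\nu(g^2)\ge\nu(g^2)\log2$. Hence
$(\log2-B)\nu(g^2)\le2A\,\nu(|\nabla g|^2)$. Now add the two inequalities.
\end{proof}

The next lemma is the uncertainty principle. It says that a group element cannot almost commute
with a large, previously chosen $X\in\mfg$ unless its law has a large Fisher information.

\begin{lemma}\label{lem:uncertainty}
Let $\E$ be the expectation for a smooth positive probability density $q$ on a finite power of
$G$, and fix a coordinate $e$. Suppose that $\nabla_e\log q=J+T$ with $\|T\|\le4N\beta$. Let
$g=AU_e^{\pm1}B$, where $A,B\in G$ and $X\in\mfg$ are functions of the other coordinates, and
$\|X\|\le2N\beta$. Then $R=\Ad_gX-X$ satisfies
\[
 \E|X|^2\le\tfrac12\E|R|^2+2\beta\,\E\big[|R|\,(|J|+2|X|)\big].
\]
\end{lemma}

\begin{proof}
Let $u=\langle X,\Ad_gX\rangle=|X|^2-\frac12|R|^2$. Replacing $U_e$ by $e^{tZ}U_e$ multiplies $g$
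on the left by $e^{\pm t\Ad_kZ}$, for some $k\in G$ that does not depend on $t$ or $Z$. Therefore
\[
 \Delta_eu=-2Nu,\qquad \nabla_eu=\pm\Ad_k^{-1}[\Ad_gX,X]=\pm\Ad_k^{-1}[R,X].
\]
Integration by parts gives $2N\,\E u=\E\langle\nabla_eu,J+T\rangle$. We have
$|\langle\nabla_eu,J\rangle|\le2\|X\||R||J|\le4N\beta|R||J|$. For the other term we move the
commutator:
\[
 |\langle\nabla_eu,T\rangle|=|\langle R,[X,\Ad_kT]\rangle|\le2\|T\||R||X|\le8N\beta|R||X|.
 \qedhere
\]
\end{proof}

\section{Reduction to a single plaquette}

In this section $C$ denotes an absolute constant. We first treat rectangles, and also cylinders,
which are needed for the torus.

\begin{proposition}\label{prop:cyl}
Let $\Lambda=\{0,\dots,n\}\times Y$, where $Y$ is an interval or a cycle of length at least three.
Then the measure \eqref{eq:YM} satisfies $\CLS(\mu)\le C(1+\beta)^4K$.
\end{proposition}

\begin{proof}
Write $H_{x,y}$ and $V_{x,y}$ for the edges from $(x,y)$ to $(x+1,y)$ and to $(x,y+1)$, and also
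for the variables on them. The plaquette based at $(x,y)$ has holonomy
\[
 U_{x,y}=H_{x,y}V_{x+1,y}H_{x,y+1}^{-1}V_{x,y}^{-1}.
\]
Put $S_{x,y}=S(U_{x,y})$, and $S_{x,y}=0$ if there is no such plaquette. The function
$\ell=\sum_p\log w(U_p)$ has gradients
\begin{equation}\label{eq:gradell}
 \nabla_{H_{x,y}}\ell=S_{x,y}-\Ad_{V_{x,y-1}}^{-1}S_{x,y-1},\qquad
 \nabla_{V_{x,y}}\ell=\Ad_{H_{x-1,y}}^{-1}S_{x-1,y}-S_{x,y}.
\end{equation}
Let $\nu=\rho\mu$ with $\rho$ smooth and positive, let $\E$ be the expectation under $\nu$, and put
\[
 J_e=\nabla_e\log\rho,\qquad \cJ=\sum_e\E|J_e|^2 .
\]
Since $\int\nabla_e(\rho e^\ell)\,\dif U_e=0$, we have the loop equation
\begin{equation}\label{eq:loop}
 \E\big[J_e+\nabla_e\ell\,\big|\,(U_{e'})_{e'\ne e}\big]=0 .
\end{equation}
Let $\cF_x$ be generated by the edges in $\{0,\dots,x\}\times Y$. The error field is
\[
 X_{x,y}=\E[S_{x,y}\,|\,\cF_x],\qquad \cX=\sum_{x,y}\E|X_{x,y}|^2 .
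\]
By \eqref{eq:S}, $\|X_{x,y}\|\le2N\beta$. Note also that $X_{n,y}=0$.

\emph{Step 1: the entropy.} Integrating out the vertical edges from right to left shows that the
restriction of $\mu$ to $\cF_x$ is the Wilson measure on $\{0,\dots,x\}\times Y$. Call the edges
that belong to $\cF_x$ but not to $\cF_{x-1}$ the $x$-th column. Under $\mu$, the $0$-th column is
Haar distributed. For $x\ge1$, given $\cF_{x-1}$, the variables $H_{x-1,y}$ and $U_{x-1,y}$ are all
independent, with laws Haar and $w$ respectively. They determine the $x$-th column through
\[
 V_{x,y}=H_{x-1,y}^{-1}U_{x-1,y}V_{x-1,y}H_{x-1,y+1},
\]
and this map is $\sqrt7$-Lipschitz. So each column has conditional log-Sobolev constant at most
$7K$.

Let $\rho_x=\mu(\rho\,|\,\cF_x)$. For $e$ in the $x$-th column, differentiation under the integral
and \eqref{eq:gradell} give
\[
 \nabla_e\log\rho_x=
 \begin{cases}
 \E[J_e\,|\,\cF_x]-X_{x,y}&\text{if }e=V_{x,y},\\
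 \E[J_e\,|\,\cF_x]&\text{if $e$ is horizontal.}
 \end{cases}
\]
The chain rule for relative entropy now yields
\begin{equation}\label{eq:step1}
 \KL(\nu\,|\,\mu)\le7K(\cJ+\cX).
\end{equation}

\emph{Step 2: the error field is almost covariantly constant.} For an edge $e$ from $u$ to $v$,
let $D_e=\Ad_{U_e}X_v-X_u$.

Suppose that $e=V_{x,y}$. If $x=n$, then $D_e=0$. Otherwise apply \eqref{eq:loop} to the edge
$f=H_{x,y+1}$ and condition on $\cF_x$. This gives $D_e=-\Ad_{U_e}\E[J_f\,|\,\cF_x]$. Hence the
vertical edges contribute at most $\cJ$ to $\sum_e\E|D_e|^2$.

Suppose that $e=H_{x,y}$. If there is no plaquette at $(x,y)$, then $D_e=0$. Otherwise apply
\eqref{eq:loop} to $f=V_{x+1,y}$, multiply by $\Ad_{U_e}$, and condition on $\cF_x$. Since $U_e$ is
$\cF_{x+1}$-measurable, we obtain $\E[D_e\,|\,\cF_x]=\E[\Ad_{U_e}J_f\,|\,\cF_x]$. Expanding
$|X_{x+1,y}|^2=|X_{x,y}+D_e|^2$ then gives
\begin{equation}\label{eq:telescope}
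 \E|D_e|^2=\E|X_{x+1,y}|^2-\E|X_{x,y}|^2-2\E\langle X_{x,y},\Ad_{U_e}J_f\rangle .
\end{equation}
The sum over $x$ telescopes, and $X_{n,y}=0$. Hence the horizontal edges contribute at most
$2\sqrt{\cX\cJ}$.

For the plaquette $p$ based at $(x,y)$, put $R_p=\Ad_{U_{x,y}}X_{x,y}-X_{x,y}$. Going once around
$p$ shows that $|R_p|\le\sum_{e\in p}|D_e|$. Each edge lies in at most two plaquettes, so
\begin{equation}\label{eq:step2}
 \cD:=\sum_p\E|R_p|^2\le8\cJ+16\sqrt{\cX\cJ}.
\end{equation}

\emph{Step 3: the error field is small.} The variable $X_{x,y}$ does not depend on $V_{x+1,y}$. We
can therefore apply Lemma~\ref{lem:uncertainty} with $e=V_{x+1,y}$, $g=U_{x,y}$ and
$T=\nabla_e\ell$. Summing over the plaquettes and using Cauchy--Schwarz,
\begin{equation}\label{eq:step3}
 \cX\le\tfrac12\cD+2\beta\sqrt\cD\,\big(\sqrt\cJ+2\sqrt\cX\big).
\end{equation}
Suppose that $\cX>\cJ$, and put $t=(\cJ/\cX)^{1/4}$. Then \eqref{eq:step2} gives
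$\cD\le24t^2\cX$, and \eqref{eq:step3} gives $1\le12t^2+30\beta t$. So in all cases
$\cX\le C(1+\beta)^4\cJ$. Inserting this in \eqref{eq:step1} finishes the proof.
\end{proof}

The same argument applies to a one-dimensional chain.

\begin{lemma}\label{lem:1d}
For every $n$, the measure $\prod_{y=0}^{n-1}w(h_yh_{y+1}^{-1})\prod_{y=0}^n\dif h_y$ has
$\CLS\le C(1+\beta)^4K$.
\end{lemma}

\begin{proof}
Let $g_y=h_yh_{y+1}^{-1}$, $S_y=S(g_y)$ and $S_n=0$. Let $\cF_y=\sigma(h_0,\dots,h_y)$ and
$X_y=\E[S_y\,|\,\cF_y]$, and define $J_y$, $\cJ$ and $\cX$ as before. Step~1 gives
$\KL\le K(\cJ+\cX)$. The loop equation at $h_{y+1}$ says that $J_{y+1}+S_{y+1}-S_y$ has mean zero
given the other variables. Integrating by parts along $h_{y+1}\mapsto h_{y+1}e^{tZ}$ instead shows
that the same is true of $\Ad_{h_{y+1}}^{-1}(J_{y+1}+S_{y+1}-S_y)$. By \eqref{eq:S},
$\Ad_{h_{y+1}}^{-1}S_y=\Ad_{h_y}^{-1}S_y$. Thus the computation \eqref{eq:telescope} applies both
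to $X_y$ and to $X'_y=\Ad_{h_y}^{-1}X_y$. It bounds each of $\sum_y\E|X_{y+1}-X_y|^2$ and
$\sum_y\E|X'_{y+1}-X'_y|^2$ by $2\sqrt{\cX\cJ}$. Since
\[
 |\Ad_{g_y}X_y-X_y|=|\Ad_{h_{y+1}}^{-1}X_y-X_y'|\le|X_{y+1}-X_y|+|X'_{y+1}-X'_y|,
\]
we obtain \eqref{eq:step2}. Step~3 is unchanged, with $h_{y+1}$ as the integration variable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
On a rectangle the upper bound is Proposition~\ref{prop:cyl}. Each $U_p$ has law $w$ and contains
four edges, so $\CP(\mu)\ge\CP(w)/4$.

On the torus, let $h$ consist of the $L$ horizontal edges between two neighbouring vertical lines.
Let $s$ be the remaining edges, which form a cylinder, and disintegrate
$\mu(\dif s,\dif h)=\bar\mu(\dif s)\mu_s(\dif h)$. The density of $\bar\mu$ with respect to the
Wilson measure on the cylinder is proportional to the integral over $h$ of the $L$ plaquette
weights that contain $h$. This integral is an average of values of the convolution power $w^{*L}$.
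Since $w^{*L}\to1$ uniformly as $L\to\infty$ (see \cite[Section~2]{PS}), it lies in $[1/2,3/2]$ for
large $L$. It follows that $\CP(\mu)\ge\CP(w)/36$ and that $\CLS(\bar\mu)\le K_0:=C(1+\beta)^4K$.

If we drop one plaquette weight from $\mu_s$ and translate each $h_y$ on the left and on the right
by suitable products of vertical edges, we obtain the measure of Lemma~\ref{lem:1d}. By
Holley--Stroock, $\CLS(\mu_s)\le K_1$, where $K_1$ depends only on $N$ and $\beta$.

Let $\nu=\rho\mu$, $\E$, $J_e$, $\cJ$ and $\ell$ be as above, and put
$\cJ_h=\sum_{e\in h}\E|J_e|^2$. By translation invariance of $\mu$ we may choose the position of
$h$ so that $\cJ_h\le\cJ/L$. Let $\nu_s$ be the conditional law of $h$ under $\nu$, and let
$\bar\rho(s)=\mu_s(\rho)$. Then $\E\KL(\nu_s\,|\,\mu_s)\le K_1\cJ_h/2$, and for $e\in s$,
\[
 \nabla_e\log\bar\rho=\nu_s(J_e)+\nu_s(\nabla_e\ell)-\mu_s(\nabla_e\ell).
\]
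If $\sum_{e\in s}|a_e|^2=1$, then $\sum_{e\in s}\langle a_e,\nabla_e\ell\rangle$ is an
$A$-Lipschitz function of $h$, with $A$ depending only on $N$ and $\beta$. Herbst's bound on its
Laplace transform under $\mu_s$ and the entropy inequality give
\[
 \sum_{e\in s}|\nu_s(\nabla_e\ell)-\mu_s(\nabla_e\ell)|^2\le2K_1A^2\KL(\nu_s\,|\,\mu_s).
\]
By the chain rule,
\[
 \KL(\nu\,|\,\mu)\le K_0\big(\cJ+K_1^2A^2\cJ_h\big)+\tfrac12K_1\cJ_h .
\]
This is at most $2K_0\cJ$ when $L$ is large in terms of $N$ and $\beta$.
\end{proof}

From now on $c$ and $C$ are positive constants that may depend on $\beta$ but not on $N$. We may
assume that $N$ is large, since finitely many values of $N$ are covered by Holley--Stroock and a
change of the constants.

\section{Log-Sobolev inequality for one plaquette when $\beta<1$}

\begin{proposition}\label{prop:fast}
If $\beta<1$, then $\CLS(w)\le C/N$.
\end{proposition}

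By Weyl's integration formula, $w$ is the law of $V\operatorname{diag}(e^{i\theta_j})V^{-1}$. Here
$V$ is Haar distributed, and $\theta$ is independent of $V$ with law
$\lambda\propto e^{-\cH}\dif\theta$ on the convex set
\[
 \mathfrak A=\Big\{\theta\in\R^N:\ \sum_j\theta_j=0,\ \
 \theta_1<\dots<\theta_N<\theta_1+2\pi\Big\},
\]
where
\[
 \cH(\theta)=-2\sum_{j<k}\log\Big|\sin\frac{\theta_j-\theta_k}2\Big|-N\beta\sum_j\cos\theta_j .
\]
The map $(\theta,V)\mapsto V\operatorname{diag}(e^{i\theta_j})V^{-1}$ is $\sqrt5$-Lipschitz, so it
suffices to prove that $\CLS(\lambda)\le C/N$. Let $L_\theta=\frac1N\sum_j\delta_{\theta_j}$, viewed
as a measure on the circle. Its limit under $\lambda$ is the Gross--Witten law
\[
 m_\beta(\dif x)=\varrho(x)\frac{\dif x}{2\pi},\qquad \varrho(x)=1+\beta\cos x .
\]

\begin{lemma}\label{lem:convex}
There is a weak neighbourhood $\cU$ of $m_\beta$, independent of $N$, such that
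$\Hess\cH(\theta)(v,v)\ge\frac19(1-\beta)N|v|^2$ whenever $L_\theta\in\cU$ and $\sum_jv_j=0$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:Hess}
 \Hess\cH(\theta)(v,v)=\sum_{j<k}\frac{(v_j-v_k)^2}{1-\cos(\theta_j-\theta_k)}
 +N\beta\sum_jv_j^2\cos\theta_j .
\end{equation}
Let $r=1-(1-\beta)/18$ and $P(x)=2r/|1-re^{ix}|^2$. Then $4/9\le P(x)\le1/(1-\cos x)$, and we
replace the kernel in \eqref{eq:Hess} by $P$. Put $\psi=1/\varrho$, $\psi_j=\psi(\theta_j)$ and
$\varrho_j=\varrho(\theta_j)$. We use the identity
\[
 (v_j-v_k)^2=\psi_j\psi_k(\varrho_jv_j-\varrho_kv_k)^2
 +(\psi_j-\psi_k)(\varrho_jv_j^2-\varrho_kv_k^2).
\]
Because $\sum_jv_j=0$, the first term contributes at least
\[
 \frac49\Big(\sum_k\psi_k\Big)\Big(\sum_j\varrho_jv_j^2\Big)\ge\frac29(1-\beta)N|v|^2 .
\]
The second term contributes $N\sum_jv_j^2\,T(L_\theta,\theta_j)$, where
\[
 T(m,x)=\varrho(x)\int P(x-y)\big(\psi(x)-\psi(y)\big)\,m(\dif y).
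\]
Since $P$ is $2r/(1-r^2)$ times the Poisson kernel and $\psi\varrho=1$, we find
$T(m_\beta,x)=-\frac{2r}{1+r}\beta\cos x$. This cancels the last term of \eqref{eq:Hess} up to an
error of at most $(1-r)N|v|^2$. It remains to choose $\cU$ so that
$\sup_x|T(m,x)-T(m_\beta,x)|\le1-r$ for $m\in\cU$.
\end{proof}

Next we exclude other macroscopic critical points. For a smooth periodic function $v$ and a
probability measure $m$ on the circle, define
\[
 \Gamma_v(m)=\beta\int\big(v(x)-m(v)\big)\sin x\,m(\dif x)
 -\frac12\iint\big(v(x)-v(y)\big)\cot\frac{x-y}2\,m(\dif x)m(\dif y).
\]
The integrand of the double integral extends smoothly to the diagonal, so $\Gamma_v$ is weakly
continuous. The subtraction of $m(v)$ reflects the constraint $\det=1$.

\begin{lemma}\label{lem:unique}
If $\beta<1$ and $\Gamma_v(m)=0$ for all $v$, then $m=m_\beta$.
\end{lemma}

\begin{proof}
Let $m_k=\int e^{ikx}m(\dif x)$, and write $m_1=a+ib$. Taking $v=e^{ikx}$ with $k\ge1$ gives
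\begin{equation}\label{eq:moments}
 \sum_{j=1}^km_jm_{k-j}+\frac\beta2(m_{k+1}-m_{k-1})-i\beta b\,m_k=0 .
\end{equation}
Put $B(z)=\frac\beta2(z^{-1}-z)-i\beta b$ and
$y(z)=z\big(1+2\sum_{k\ge1}m_kz^k+B(z)\big)$. The function $y$ is analytic in the unit disc, and
summing \eqref{eq:moments} against $z^k$ gives
\[
 y(z)^2=Q(z):=z^2\big(1+2\beta a+\beta(z+z^{-1})+B(z)^2\big).
\]
Here $Q$ is a polynomial of degree four with $Q(0)\ne0$. Since $Q(z)/z^2$ is real on the unit
circle, the zeros of $Q$ are symmetric under $z\mapsto1/\bar z$. If all four were on the circle,
we would have $|y'(0)/y(0)|=|Q'(0)/(2Q(0))|\le2$. But $y(0)=\beta/2$ and $y'(0)=1-i\beta b$, so this
ratio is at least $2/\beta>2$.

Hence $Q$ has a zero in the open disc. This zero is double because $Q=y^2$, and so is its mirror
image. Thus $y$ is a quadratic polynomial, which means that $m_k=0$ for $k\ge2$. Now
\eqref{eq:moments} with $k=1$ gives $m_1\ne0$, and with $k=2$ it gives $m_1=\beta/2$.
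\end{proof}

\begin{lemma}\label{lem:lyapunov}
For every open weak neighbourhood $\cU'$ of $m_\beta$ there is $C$ such that, for all Lipschitz $f$,
\[
 \lambda\big(f^2\mathbf 1_{L_\theta\notin\cU'}\big)
 \le CN^{-3}\lambda(|\nabla f|^2)+CN^{-4}\lambda(f^2).
\]
\end{lemma}

\begin{proof}
The complement of $\cU'$ is compact. By Lemma~\ref{lem:unique}, there are finitely many real $v$
such that $\sum_v\Gamma_v^4\ge c$ on it. Fix one of them, write $\Gamma=\Gamma_v(L_\theta)$, and
let $Y$ be the vector field on $\mathfrak A$ with $Y_j=v(\theta_j)-L_\theta(v)$. Then
$|\Gamma|\le C$, $|\nabla\Gamma|\le CN^{-1/2}$ and $|Y|\le CN^{1/2}$. A direct computation gives
\[
 \langle Y,\nabla\cH\rangle-\operatorname{div}Y=N^2\Gamma+L_\theta(v').
\]
We multiply by $f^2\Gamma^3$ and integrate by parts. There is no boundary term, as $e^{-\cH}$
vanishes on $\partial\mathfrak A$. This yields
\[
 N^2\lambda(f^2\Gamma^4)\le C\lambda(f^2\Gamma^2)+CN^{1/2}\lambda\big(|f||\nabla f|\Gamma^2\big).
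\]
By Young's inequality, the right side is at most
$\frac12N^2\lambda(f^2\Gamma^4)+CN^{-2}\lambda(f^2)+CN^{-1}\lambda(|\nabla f|^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fast}]
We make $\cH$ convex by changing it away from equilibrium. A device of this kind was used for
$\beta$-ensembles in \cite{BEY}. Let $\Xi(x)=\int_0^x\varrho(y)\,\dif y/2\pi$ for $x\in\R$, and
define $\theta^*\in\mathfrak A$ by $\Xi(\theta_j^*)=(j-\frac{N+1}2)/N$. Then
$L_{\theta^*}\to m_\beta$. So there is $\delta>0$ such that, for large $N$, the condition
$|\theta-\theta^*|\le2\delta\sqrt N$ implies $L_\theta\in\cU$.

Conversely, there is an open neighbourhood $\cU'$ of $m_\beta$ such that $L_\theta\in\cU'$ implies
$|\theta-\theta^*|\le\delta\sqrt N$. Indeed, for any $\varepsilon>0$ we can choose $\cU'$ so that
its elements agree with $m_\beta$ up to $\varepsilon$ on every arc. Then the numbers
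$\Xi(\theta_j)-\Xi(\theta_j^*)$ differ from each other by at most $\varepsilon$. They are not all
positive or all negative, because $\sum_j\theta_j=\sum_j\theta_j^*$. Hence
$|\theta_j-\theta^*_j|\le2\pi\varepsilon/(1-\beta)$ for all $j$.

Let $W(\theta)=2N\big(|\theta-\theta^*|-\delta\sqrt N\big)_+^2$. This function is convex, and its
Hessian is at least $2N$ where $|\theta-\theta^*|\ge2\delta\sqrt N$. By \eqref{eq:Hess},
$\Hess\cH\ge-N$ everywhere. Together with Lemma~\ref{lem:convex}, this shows that $\cH+W$ is
$cN$-strongly convex on $\mathfrak A$. By \cite[Proposition~3.1]{BL}, the measure
$\tilde\lambda=e^{-W}\lambda/\kappa$, where $\kappa=\lambda(e^{-W})$, has
$\CLS(\tilde\lambda)\le C/N$.

The function $W$ vanishes when $L_\theta\in\cU'$, and $|\nabla W|^2\le CN^3$. In particular,
Lemma~\ref{lem:lyapunov} with $f=1$ gives $\kappa\ge1-CN^{-4}$. Now let $\lambda(f^2)=1$. Using
$W\ge0$, then the log-Sobolev inequality for $\tilde\lambda$, and then Lemma~\ref{lem:lyapunov},
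\begin{align*}
 \Ent_\lambda(f^2)&\le\KL(f^2\lambda\,|\,\tilde\lambda)-\log\kappa
 \le\frac CN\lambda\Big(\big|\nabla f+\tfrac12f\nabla W\big|^2\Big)+CN^{-4}\\
 &\le\frac CN\lambda(|\nabla f|^2)+CN^2\lambda\big(f^2\mathbf 1_{L_\theta\notin\cU'}\big)+CN^{-4}
 \le\frac CN\lambda(|\nabla f|^2)+CN^{-2}.
\end{align*}
For large $N$ the last term is less than $\frac12\log2$, and Lemma~\ref{lem:tight} gives
$\CLS(\lambda)\le C/N$.
\end{proof}

\section{The lower bound when $\beta>1$}

\begin{proposition}\label{prop:lower}
If $\beta>1$, then $\CP(w)\ge cN^{-5}e^{NI(\beta)}$.
\end{proposition}

We need the equilibrium measure $m_\beta$ for $\beta>1$; see \cite{GW} or \cite[Lemma~4.3]{BDJ}. It
has a bounded density and is supported on the arc $|\theta|\le\theta_0$, where
$\sin^2(\theta_0/2)=1/\beta$. Put $u(z)=\int\log|z-e^{ix}|\,m_\beta(\dif x)$. The effective
potential $\varphi(\theta)=-2u(e^{i\theta})-\beta\cos\theta$ is even, is constant on the support,
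and satisfies
\[
 \varphi'(\theta)=2\beta\cos\frac\theta2\,\Big(\sin^2\frac\theta2-\frac1\beta\Big)^{1/2},
 \qquad\theta_0<\theta\le\pi .
\]
Consequently
\begin{equation}\label{eq:barrier}
 \varphi(\pi)-\varphi(0)=4\int_1^{\sqrt\beta}\sqrt{x^2-1}\,\dif x=I(\beta).
\end{equation}

\begin{lemma}\label{lem:outlier}
Let $E$ be the set of $g\in G$ that have an eigenvalue $e^{i\theta}$ with $|\theta-\pi|\le8/N$.
Then $w(E)\le CN^2e^{-NI(\beta)}$.
\end{lemma}

\begin{proof}
Consider first the probability measure proportional to $e^{N\beta\Re\Tr g}\dif g$ on
$\mathrm U(N)$. Its eigenvalues are determinantal, with one-point density
\[
 \sup_{\deg p<N}\frac{|q(e^{i\theta})|^2}{\int|q(e^{ix})|^2\dif x},\qquad q(z)=p(z)e^{N\beta z/2},
\]
where $p$ runs over nonzero polynomials. Let $A$ be the maximum of $|q|$ on the unit circle. The
function $\log|p|-Nu$ is subharmonic off the support of $m_\beta$ and tends to $-\infty$ at
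infinity. The maximum principle therefore gives
\[
 |q(e^{i\theta})|^2\le e^{-N(\varphi(\theta)-\varphi(0))}A^2 .
\]
Next, apply the maximum principle to $q$ inside the disc and to $p(z)z^{-N}e^{N\beta/(2z)}$ outside
it. This shows that $|q|\le CA$ for $|z|\le1+1/N$. By Cauchy's estimate $|q'|\le CNA$ on the circle,
and so $\int|q(e^{ix})|^2\dif x\ge cA^2/N$. In view of \eqref{eq:barrier}, the probability of an
eigenvalue with $|\theta-\pi|\le9/N$ is at most $Ce^{-NI(\beta)}$.

To pass to $\SU(N)$, let $Z(\tau)=\int_Ge^{N\beta\Re(e^{i\tau}\Tr g)}\dif g$. The partition function
on $\mathrm U(N)$ is the average of $Z(\tau)$ over the circle. We have $Z(\tau)\le Z(0)$, because
the integrals $\int_G(\Tr g)^k(\overline{\Tr g})^l\dif g$ are multiplicities and hence nonnegative.
For $|\tau|\le N^{-2}$, multiplication by $e^{i\tau}$ changes the weight by a factor of at most
$e^\beta$, and moves the eigenvalues by at most $N^{-2}$. So the probability bounded above is at
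least $cN^{-2}w(E)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\chi$ be a smooth $2\pi$-periodic function with $\chi(\theta)=\theta$ for
$|\theta|\le\pi-1/N$ and $|\chi'|\le CN$. Put $F(g)=\sum_j\chi(\theta_j)$, where $e^{i\theta_j}$ are
the eigenvalues of $g$. Since $\det g=1$, the function $F$ takes values in $2\pi\Z$ on the open set
$E^c$, so it is locally constant there. Thus
\[
 w(|\nabla F|^2)\le CN^3w(E)\le CN^5e^{-NI(\beta)} .
\]
Let $\omega=e^{2\pi i/N}$ and $E'=E^c\cap\{\Im\Tr g\le0\}$. Complex conjugation preserves $w$ and
$E$, so $w(E')\ge1/4$ for large $N$. For $g\in E'$ we have $F(\omega g)=F(g)+2\pi$ and
\[
 \log\frac{w(\omega g)}{w(g)}
 =N\beta\Big[\Big(\cos\frac{2\pi}N-1\Big)\Re\Tr g-\sin\frac{2\pi}N\,\Im\Tr g\Big]\ge-2\pi^2\beta .
\]
With $\bar F=w(F)$, it follows that
\[
 2\Var_w(F)\ge e^{-2\pi^2\beta}\int_{E'}\big[(F(g)-\bar F)^2+(F(\omega g)-\bar F)^2\big]w(g)\,\dif g
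 \ge c.\qedhere
\]
\end{proof}

\section{The upper bound when $\beta\ge1$}

\begin{proposition}\label{prop:upper}
If $\beta\ge1$, then $\CLS(w)\le e^{NI(\beta)+CN^{2/3}}$.
\end{proposition}

In this section $A\lesssim B$ means $A\le e^{CN^{2/3}}B$. We set $M=\lfloor N^{1/3}\rfloor$ and
$\delta=N^{-2}$, and we write $I=I(\beta)$.

\subsection{The plaquette as a spin chain}

We use the matrix model of Killip and Nenciu \cite[Theorem~1.2]{KN}. Given
$\alpha_0,\dots,\alpha_{N-2}$ in the unit disc and $\alpha_{N-1}$ on the unit circle, put
\[
 \Theta_k=\begin{pmatrix}\bar\alpha_k&\sqrt{1-|\alpha_k|^2}\\
 \sqrt{1-|\alpha_k|^2}&-\alpha_k\end{pmatrix}\quad(0\le k\le N-2),
 \qquad\Theta_{-1}=(1),\qquad\Theta_{N-1}=(\bar\alpha_{N-1}).
\]
Let $\mathcal C=\operatorname{diag}(\Theta_0,\Theta_2,\dots)
\operatorname{diag}(\Theta_{-1},\Theta_1,\dots)$, a unitary $N\times N$ matrix. Their theorem states
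the following. If the $\alpha_k$ are independent, with density proportional to
$(1-|\alpha_k|^2)^{N-k-2}$ for $k\le N-2$ and with $\alpha_{N-1}$ uniform, then the eigenvalues of
$\mathcal C$ are distributed as those of a Haar matrix in $\mathrm U(N)$.

Set $a_0=1$ and $a_j=(-1)^{j-1}\alpha_{j-1}$. Then $\det\mathcal C=\bar a_N$ and
$\Tr\mathcal C=\sum_{j=1}^Na_{j-1}\bar a_j$. In both models the conditional law of the eigenvalues
given the determinant depends continuously on its value. Hence fixing $a_N=1$ gives the eigenvalues
of a Haar matrix in $\SU(N)$.

Write $s_j=|a_j|^2$ and $\eta_j=\arg a_j-\arg a_{j-1}\in[-\pi,\pi]$ modulo $2\pi$. We call $s_j$
the variable at site $j$, and $\eta_j$ the variable on bond $j$, which joins the sites $j-1$ and
$j$. Let $\PP$ be the probability measure with density proportional to $e^\Phi$, where
\[
 \Phi(s,\eta)=\sum_{j=1}^{N-1}(N-1-j)\log(1-s_j)+N\beta\sum_{j=1}^N\sqrt{s_{j-1}s_j}\,\cos\eta_j ,
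\]
with respect to Lebesgue measure on the set
\[
 s_0=s_N=1,\qquad s_1,\dots,s_{N-1}\in[0,1],\qquad \sum_j\eta_j\in2\pi\Z .
\]
Then $w$ is the law of $V\mathcal CV^{-1}$, where $(s,\eta)$ has law $\PP$ and $V$ is an
independent Haar matrix. We take gradients in the coordinates $(\arcsin\sqrt{s_j},\eta_j)$. In these
coordinates $\mathcal C$ is smooth and $N^C$-Lipschitz. Therefore
\begin{equation}\label{eq:wP}
 \CP(w)\le N^C\big(1+\CP(\PP)\big).
\end{equation}
The same coordinates underlie the sum rules for the Gross--Witten model in \cite{GNR}.

For $B\subset\{1,\dots,N-1\}$, the \emph{variables of $B$} are the $s_j$ with $j\in B$ and the
$\eta_j$ on bonds with an endpoint in $B$. Let $\Phi_B(s,\eta)$ be the sum of the terms of $\Phi$
that involve them, and put $\Phi_B(s)=\Phi_B(s,0)$. Then $\Phi_B(s,\eta)\le\Phi_B(s)$, and
$\Phi_B(s)$ is \emph{concave} in $s$. For an interval $B=(l,l')=\{l+1,\dots,l'-1\}$, let
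$\Phi_B^*(a,b)$ be the maximum of $\Phi_B(s)$ subject to $s_l=a$ and $s_{l'}=b$.

Suppose that $|B|\le4M$, and that $s$ agrees with $\hat s$ outside $B$ and lies in
$(1-\delta)\hat s+\delta[0,1]^B$ on $B$. Then $s_j\ge(1-\delta)\hat s_j$ and
$1-s_j\ge(1-\delta)(1-\hat s_j)$, so
\begin{equation}\label{eq:box}
 \Phi_B(s)\ge\Phi_B(\hat s)-C .
\end{equation}

\subsection{Energy estimates}

\begin{lemma}\label{lem:exchange}
Let $B=(l,l')$ with $M\le l'-l\le2M$.
\begin{enumerate}
\item[(a)] For all $a,b,a',b'\in[0,1]$,
\[
 \Phi^*_B(a,b)+\Phi^*_B(a',b')\le\Phi_B^*(a,b')+\Phi_B^*(a',b)+CN^{2/3}.
\]
\item[(b)] The logarithm of the integral of $e^{\Phi_B(s,\eta)}$ over the variables of $B$ is
$\Phi_B^*(s_l,s_{l'})+O(N^{2/3})$. This remains true if the sum of the bond variables of $B$ is
fixed to any value modulo $2\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $s$ and $s'$ be the maximizers for $(a,b)$ and $(a',b')$. With
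$\vartheta_j=\frac\pi2(j-l)/(l'-l)$, put
\[
 u_j=s_j\cos^2\vartheta_j+s_j'\sin^2\vartheta_j,\qquad
 u'_j=s_j\sin^2\vartheta_j+s_j'\cos^2\vartheta_j .
\]
These have boundary values $(a,b')$ and $(a',b)$. By concavity, the sum of the site terms does not
decrease when we pass from $s,s'$ to $u,u'$. By Cauchy--Schwarz,
\[
 \sqrt{u_{j-1}u_j}+\sqrt{u'_{j-1}u'_j}\ge\cos(\vartheta_j-\vartheta_{j-1})
 \Big(\sqrt{s_{j-1}s_j}+\sqrt{s'_{j-1}s'_j}\Big).
\]
So the bond terms decrease by at most $CN/M$ in total.

(b) For the upper bound, use $\Phi_B\le\Phi^*_B$ and the fact that the domain has volume at most
$e^{CM}$. For the lower bound, let $\vartheta\in[-\pi,\pi]$ be the prescribed sum, or $0$ if there
is none. Restrict $s$ to the box in \eqref{eq:box} around the maximizer. Restrict each independent
bond variable to lie within $\delta$ of $\vartheta/(l'-l)$. This set has volume at least
$\delta^{CM}$, and on it $\Phi_B(s,\eta)\ge\Phi^*_B-CN/M$.
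\end{proof}

The winding number $\frac1{2\pi}\sum_j\eta_j$ can change freely once some $s_j$ vanishes. This is
the phase slip mechanism of a superconducting wire \cite{LA}. We now show that cutting the chain
in this way near its left end costs at most $NI$, up to the usual error. Let $B_0=(0,2M)$. Let
$\sigma$ maximize $\Phi_{B_0}(s)$ subject to $s_0=s_{2M}=1$ and $s_M=0$, and put $\sigma_j=1$ for
$j\notin B_0$.

\begin{lemma}\label{lem:cut}
For every $(s,\eta)$ and $\tau\in[0,1]$, the configuration $s^\tau=(1-\tau)s+\tau\min(s,\sigma)$
satisfies
\[
 \Phi(s^\tau,\eta)\ge\Phi(s,\eta)-NI-CN^{2/3}.
\]
\end{lemma}

\begin{proof}
We may assume that $\Phi(s,\eta)$ is finite. Only terms of $\Phi_{B_0}$ change. Since $s^\tau\le s$,
the loss is largest for $\eta=0$. By concavity it is then at most
$\tau\big(\Phi_{B_0}(s)-\Phi_{B_0}(\min(s,\sigma))\big)$. The function $\sqrt{s_{j-1}s_j}$ is
supermodular, so
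\[
 \Phi_{B_0}(s)-\Phi_{B_0}(\min(s,\sigma))\le\Phi_{B_0}(\max(s,\sigma))-\Phi_{B_0}(\sigma)
 \le\Phi^*_{B_0}(1,1)-\Phi_{B_0}(\sigma).
\]
It remains to bound the right side by $NI+CN^{2/3}$.

Write $\beta=\cosh^2\gamma$ with $\gamma\ge0$, so that $I=\sinh2\gamma-2\gamma$. The function
$\beta s+\log(1-s)$ is maximal on $[0,1]$ at $s_*=\tanh^2\gamma$. Consider the kink
\[
 k_j=s_*\tanh^2\big(\gamma(j-M)\big),\qquad0\le j\le2M,
\]
which has $k_M=0$ and $k_0=k_{2M}\le s_*$. Let $b$ be the value at site $M$ of the maximizer for
$\Phi^*_{B_0}(1,1)$. Apply Lemma~\ref{lem:exchange}(a) on $(0,M)$ to the boundary values $(1,b)$ and
$(k_0,0)$, and on $(M,2M)$ to $(b,1)$ and $(0,k_0)$. Adding the two inequalities and the site term
$(N-1-M)\log(1-b)$ gives
\begin{equation}\label{eq:swap}
 \Phi^*_{B_0}(1,1)-\Phi_{B_0}(\sigma)\le\Phi^*_{B_0}(k_0,k_0)-\Phi_{B_0}(k)+CN^{2/3}.
\end{equation}
To bound $\Phi^*_{B_0}(k_0,k_0)$, use $\sqrt{s_{j-1}s_j}\le(s_{j-1}+s_j)/2$ and maximize at each site.
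The quantity $\max_s\{N\beta s+n\log(1-s)\}$ is $C$-Lipschitz in $n\in[N/2,N]$. So replacing
$N-1-j$ by $N$ costs at most $CM$ per site, and
\[
 \Phi^*_{B_0}(k_0,k_0)\le N\big[2M\beta s_*+(2M-1)\log(1-s_*)\big]+CM^2 .
\]
In $\Phi_{B_0}(k)$ the same replacement only decreases the value. Hence the right side of
\eqref{eq:swap} is at most
\[
 N\Big[\beta\sum_{j=1}^{2M}\big(s_*-\sqrt{k_{j-1}k_j}\big)
 -\sum_{j=1}^{2M-1}\log\frac{1-k_j}{1-s_*}\Big]+CN^{2/3}.
\]
If $\gamma=0$, the bracket vanishes. If $\gamma>0$, both sums telescope, because
\begin{gather*}
 1-\tanh(\gamma(n-1))\tanh(\gamma n)=\frac{\tanh(\gamma n)-\tanh(\gamma(n-1))}{\tanh\gamma},\\
 \frac{1-k_{M+n}}{1-s_*}=\frac{\cosh(\gamma(n+1))\cosh(\gamma(n-1))}{\cosh^2(\gamma n)} .
\end{gather*}
The bracket therefore equals
\[
 \sinh(2\gamma)\tanh(\gamma M)-2\log\frac{\cosh(\gamma M)}{\cosh(\gamma(M-1))}
 =I+O(e^{-2\gamma M}).\qedhere
\]
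\end{proof}

\subsection{Poincar\'e inequality for the chain}

Call $B$ a \emph{block} if $B_0\subset B\subset\{1,\dots,N-1\}$ and $|B|\le4M$. Let $\PP_B$ be the
conditional law of the variables of $B$ given all the others. The next two lemmas are path
arguments, in the spirit of \cite{BKMP} and of \cite{HKS} respectively.

\begin{lemma}\label{lem:blocks}
For every bounded $f$, we have $\Var_\PP(f)\lesssim\max_B\PP(\Var_{\PP_B}(f))$, where the maximum
is over blocks.
\end{lemma}

\begin{proof}
For $2M\le l\le N-M$, let $B_l=(l,l+M)$. The variables that belong to neither $B_0$ nor $B_l$ form
two groups: $\mathsf L_l$, between $B_0$ and $B_l$, and $\mathsf R_l$, to the right of $B_l$. To
find their joint density, integrate first over the variables of $B_0$, which takes care of the
constraint on $\sum_j\eta_j$, and then over those of $B_l$. By Lemma~\ref{lem:exchange}(b), the
result is a function of $\mathsf L_l$, times a function of $\mathsf R_l$, times
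$\exp(\Phi^*_{B_l}(s_l,s_{l+M})+O(N^{2/3}))$. By Lemma~\ref{lem:exchange}(a),
\[
 \Phi_{B_l}^*(a,b)=\Phi^*_{B_l}(a,1)+\Phi^*_{B_l}(1,b)-\Phi^*_{B_l}(1,1)+O(N^{2/3}).
\]
So the joint law of $(\mathsf L_l,\mathsf R_l)$ is within a factor $e^{CN^{2/3}}$ of the product of
its marginals.

Let $x$ and $y$ be independent samples of $\PP$. Construct $z_l$ by taking $\mathsf L_l$ from $y$,
taking $\mathsf R_l$ from $x$, and sampling the remaining variables from their conditional law
under $\PP$. By the previous paragraph, the law of $z_l$ is $\lesssim\PP$. Any two consecutive terms
$z,z'$ of the sequence
\[
 x,\ z_{2M},\ z_{2M+1},\ \dots,\ z_{N-M},\ y
\]
differ only in the variables of some block $B$. The function $\PP_B(f)$ then takes the same value at
$z$ and at $z'$, so
\[
 \E\big(f(z)-f(z')\big)^2\lesssim\PP\big((f-\PP_B(f))^2\big)=\PP(\Var_{\PP_B}(f)).
\]
Since $2\Var_\PP(f)=\E(f(x)-f(y))^2$ and there are at most $N$ steps, the claim follows.
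\end{proof}

\begin{lemma}\label{lem:oneblock}
For every block $B$, uniformly in the conditioning,
$\Var_{\PP_B}(f)\lesssim e^{NI}\,\PP_B(|\nabla f|^2)$.
\end{lemma}

\begin{proof}
As coordinates we use the variables of $B$ other than $\eta_M$, which is determined by the
constraint. There are at most $CM$ of them, and $\PP_B$ has Lebesgue density $e^{\Phi_B}/Z_B$. Let
$\hat s$ maximize $\Phi_B(s)$ subject to $s_M\le\delta$ and to the given values outside $B$. We move
a point $x=(s,\eta)$ along three segments, on each of which $\tau$ runs from $0$ to $1-\delta$.
\begin{enumerate}
\item Replace $s$ by $s^\tau$. By Lemma~\ref{lem:cut}, $\Phi_B$ stays above
$\Phi_B(x)-NI-CN^{2/3}$. The endpoint $s'$ has $s'_M\le\delta$. From now on bond $M$ contributes at
most $N\beta\sqrt\delta=\beta$ in absolute value.
\item Replace each coordinate $\eta_j$ by $(1-\tau)\eta_j$. This increases $\cos\eta_j$, so
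$\Phi_B$ drops by at most $C$.
\item Replace $s'$ by $(1-\tau)s'+\tau\hat s$. Here $|\eta_j|\le\pi\delta$ for all coordinates, so
$\Phi_B(s,\eta)=\Phi_B(s)+O(1)$. By concavity and the choice of $\hat s$, $\Phi_B$ again drops by at
most $C$.
\end{enumerate}
Thus every point $z$ on the path satisfies $\Phi_B(z)\ge\Phi_B(x)-NI-CN^{2/3}$. At each fixed time,
the map $x\mapsto z$ acts on each coordinate separately, as an increasing function with derivative
at least $\delta^2$. Its Jacobian is therefore at least $\delta^{CM}$. So if $x$ has law $\PP_B$,
the law of $z$ is $\lesssim e^{NI}\PP_B$.

The endpoint of the path lies in the convex set
\[
 \mathcal Q=\big\{s\in(1-\delta)\hat s+\delta[0,1]^B,\ \ s_M\le\delta,\ \
 |\eta_j|\le\pi\delta\text{ for all coordinates }\eta_j\big\},
\]
and its Lebesgue density is $\lesssim e^{\max\Phi_B}/Z_B$. Take two independent starting points $x$
and $y$, and join the endpoints of their paths by a straight segment. At each fixed time, the point
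on this segment gives weight at least $1/2$ to one of the two independent endpoints. So its
Lebesgue density is also $\lesssim e^{\max\Phi_B}/Z_B$, and it is supported in $\mathcal Q$. By
\eqref{eq:box}, $\Phi_B\ge\Phi_B(\hat s)-C$ on $\mathcal Q$. Moreover, item~(1) shows that
\[
 \Phi_B(\hat s)\ge\Phi_B(s')\ge\Phi_B(x)-NI-CN^{2/3}\qquad\text{for every }x.
\]
Hence $\Phi_B\ge\max\Phi_B-NI-CN^{2/3}$ on $\mathcal Q$, and the point on the segment also has law
$\lesssim e^{NI}\PP_B$.

We have joined $x$ to $y$ by seven segments, each affine in $(s,\eta)$. Parametrize each of them by
$t\in[0,1]$. If $s_j$ changes by $\Delta$ along a segment, then both $s_j(t)$ and $1-s_j(t)$ are at
least $|\Delta|\min(t,1-t)$. So $\arcsin\sqrt{s_j(t)}$ has speed at most $\min(t,1-t)^{-1/2}$, and
the total speed is at most $CM\min(t,1-t)^{-1/2}$, which is integrable. By Minkowski's inequality,
\[
 \big(\E(f(x)-f(y))^2\big)^{1/2}\lesssim\big(e^{NI}\,\PP_B(|\nabla f|^2)\big)^{1/2}.\qedhere
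\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Lemmas~\ref{lem:blocks} and \ref{lem:oneblock}, together with \eqref{eq:wP}, give
$\CP(w)\lesssim e^{NI}$. Now let $w(f^2)=1$. We apply the log-Sobolev inequality for Haar measure to
$f\sqrt w$, and use $\log w\ge-2N^2\beta$ and \eqref{eq:S}. This gives
\[
 \Ent_w(f^2)\le\frac4N\int|\nabla(f\sqrt w)|^2\dif g+2N^2\beta
 \le\frac8N\,w(|\nabla f|^2)+2N^2\beta(1+\beta).
\]
By Lemma~\ref{lem:tight}, $\CLS(w)\le4/N+CN^2\CP(w)\lesssim e^{NI}$.
\end{proof}

\section{Proof of the main result}

By gauge invariance each edge variable is Haar distributed under $\mu$. The function $\Re\Tr U_e$ is
an eigenfunction of $-\Delta_e$ with eigenvalue $(N^2-1)/N$. Hence $\CP(\mu)\ge N/(N^2-1)\ge1/N$
for every $\beta$. This proves the lower bound in Theorem~\ref{thm:main} for $\beta\le1$. For
$\beta>1$ the lower bound follows from Theorem~\ref{thm:reduction} and
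Proposition~\ref{prop:lower}. The upper bound follows from Theorem~\ref{thm:reduction}, combined
with Proposition~\ref{prop:fast} when $\beta<1$ and with Proposition~\ref{prop:upper} when
$\beta\ge1$. \qed

\section{Discussion}

For $\beta<1$, Theorem~\ref{thm:main} gives concentration of Wilson loops at the large $N$ scale.
If a loop $\gamma$ uses each edge at most once, then $W_\gamma=\frac1N\Re\Tr U_\gamma$ satisfies
$|\nabla W_\gamma|^2\le|\gamma|/N$, where $|\gamma|$ is the length. Herbst's argument then yields
\[
 \mu\big(|W_\gamma-\mu(W_\gamma)|\ge t\big)\le2\exp\Big(-\frac{N^2t^2}{2C_\beta|\gamma|}\Big),
\]
uniformly in the volume.

For $\beta>1$, the test function in Proposition~\ref{prop:lower} depends only on the eigenvalues of
one plaquette. The slow relaxation is therefore seen by a local, gauge-invariant observable, and it
does not come from the topology of the lattice. The two computations of $I(\beta)$ describe the
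same event. An eigenvalue crossing $-1$, with the cost \eqref{eq:barrier}, changes the winding
number of the determinant by one, and so does the phase slip of Lemma~\ref{lem:cut}.

At the critical point $\beta=1$ our bounds are $1/N\le\CP(\mu)\le\CLS(\mu)\le e^{CN^{2/3}}$. We
expect both constants to behave as powers of $N$ there, but we have not proved this. By
Theorem~\ref{thm:reduction}, an upper bound of this type for the one-matrix model would carry over
to the lattice.

Dimension two enters through Step~1 of Proposition~\ref{prop:cyl}, where the restriction of $\mu$ to
the revealed columns is again a Wilson measure. This fails in higher dimensions, and our method
does not locate the dynamical threshold there.

\end{document}
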